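\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}[section]

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}

\title{Strongly anti-Urysohn spaces from P-filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hausdorff space is \emph{strongly anti-Urysohn} (SAU) if it has more than one non-isolated point and no two of its infinite closed subsets are disjoint. Juh\'asz, Soukup and Szentmikl\'ossy derived from $\mf r=\mf c$ that
\begin{itemize}
\item there is a locally countable, separable, crowded SAU space of cardinality $\mf c$.
\end{itemize}
We give a short, self-contained proof that needs no hypothesis beyond ZFC. Unlike the earlier ZFC constructions of SAU spaces, it does not use weak P-points.
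\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are infinite and Hausdorff.

A space is \emph{crowded} if it has no isolated points, and \emph{locally countable} if its countable open sets cover it. It is \emph{strongly anti-Urysohn} (\emph{SAU}) if it has more than one non-isolated point and no two of its infinite closed subsets are disjoint.

SAU spaces were introduced by Juh\'asz, Soukup and Szentmikl\'ossy in \cite{JSSz}. Our subject is their main existence theorem, in which $\mf r$ denotes the reaping number:

\smallskip
\cite[Theorem 3.7]{JSSz} Under $\mf r=\mf c$, some SAU space of cardinality $\mf c$ is locally countable, separable and crowded.
\smallskip

Their proof builds a sequence of $\mf c$ topologies. Each successor step adds a point and refines the old topology by an infinite sequence of reaping sets, while keeping the weight below $\mf r$ and preserving the accumulation points arranged before. (Their paper also treats anti-Urysohn spaces, cardinality bounds and forcing models. We do not reprove those results.)

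The first SAU spaces in ZFC are due to Juh\'asz, Shelah, Soukup and Szentmikl\'ossy \cite{JShSSz}, who define the topology by attaching filters to points. Their spaces are locally countable and can be as large as $2^{\mf c}$, but they are scattered. Dow and Juh\'asz \cite{DJ} derived from them a crowded SAU space, which is not locally countable. Both examples depend on Kunen's difficult theorem \cite{Ku} that $\omega^*$ has weak P-points.

In Theorem \ref{tm:main} we prove the full conclusion of \cite[Theorem 3.7]{JSSz} in ZFC, with neither a recursion on topologies nor Kunen's theorem. We take from \cite{JShSSz} the way filters define a topology and the argument that separates two points. Our observation is that the filters need not be built from ultrafilters. Pairwise orthogonal P-filters do the same job, and Zorn's lemma easily supplies enough of them. We also attach filters to \emph{all} points, which makes the space crowded.

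Our filters are proper and contain all cofinite sets. We write $[X]^\omega$ for the family of countably infinite subsets of $X$, and $A\subs^*B$ ($B$ \emph{almost contains} $A$) if $A\setm B$ is finite. A set $T$ \emph{splits} $D$ if $D\cap T$ and $D\setm T$ are both infinite. We use freely the usual diagonal argument: below any countable $\subs^*$-chain of infinite sets there is an infinite set.

\section{Existence of orthogonal P-filters}

A filter is a \emph{P-filter} if any countably many of its members almost contain a single member. Two filters are \emph{orthogonal} if one contains a set whose complement is in the other.

The idea of our first lemma comes from the base tree of Balcar, Pelant and Simon \cite{BPS}, whose maximal branches generate pairwise orthogonal P-filters. We shall not need their theorem, because the family we use need not be well-founded or dense.

\begin{lemma}\label{lm:filters}
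Let $|I|\le\mf c$ and let $A_i\in[X]^\omega$ for $i\in I$, with repetitions allowed. Then there are pairwise orthogonal P-filters $\mc F_i$ on $X$ such that $A_i\in\mc F_i$ for all $i\in I$.
\end{lemma}

\begin{proof}
By Zorn's lemma, fix a maximal family $\mc T\subs[X]^\omega$ in which any two members are $\subs^*$-comparable or have finite intersection.

\begin{claim}\label{cl:split}
Every $D\in[X]^\omega$ is split by a member of $\mc T$.
\end{claim}

Otherwise each $T\in\mc T$ almost contains $D$ or has finite intersection with it. The same is then true of any infinite subset of $D$, so by maximality all these subsets belong to $\mc T$. But some of them split $D$.

\smallskip
Say that a filter \emph{decides} $\mc T$ if it contains $T$ or $X\setm T$ for each $T\in\mc T$.

\begin{claim}\label{cl:decide}
Every $A\in[X]^\omega$ belongs to a P-filter that decides $\mc T$.
\end{claim}

Let $\mc C$ be a maximal $\subs^*$-chain in $\{T\in\mc T:|A\cap T|=\omega\}$. It is non-empty by Claim \ref{cl:split}, so
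\[
\mc F=\{E\subs X: A\cap C\subs^*E\text{ for some }C\in\mc C\}
\]
is a filter containing $A$ and all members of $\mc C$. If $T\in\mc T\setm\mc C$ then, by the maximality of $\mc C$, either $T\cap A$ is finite or $T$ is incomparable with some $C\in\mc C$, in which case $T\cap C$ is finite. Either way $X\setm T\in\mc F$. Thus $\mc F$ decides $\mc T$.

If $\mc F$ is not a P-filter, then some $\{C_n:n<\omega\}\subs\mc C$ has no lower bound in $\mc C$. As $\mc C$ is a chain, each of its members almost contains some $C_n$. Choose an infinite $D\subs A$ with $D\subs^*A\cap C_n$ for all $n$. Then every member of $\mc F$ almost contains $D$. Since $\mc F$ decides $\mc T$, no member of $\mc T$ splits $D$, contrary to Claim \ref{cl:split}.

\begin{claim}\label{cl:many}
For every $A\in[X]^\omega$, the P-filters $\mc F\ni A$ that decide $\mc T$ have at least $\mf c$ different traces $\mc F\cap\mc T$.
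\end{claim}

Define infinite sets $D_s$ for $s\in2^{<\omega}$, starting from $D_\emptyset=A$. Given $D_s$, pick $T_s\in\mc T$ that splits it and put
\[
D_{s^\frown0}=D_s\cap T_s,\qquad D_{s^\frown1}=D_s\setm T_s.
\]
For each $f\in2^\omega$ choose an infinite $D_f\subs A$ with $D_f\subs^*D_{f\restriction n}$ for all $n$, and apply Claim \ref{cl:decide} to $D_f$ to get a filter $\mc G_f$. If $f$ extends $s^\frown0$ and $g$ extends $s^\frown1$, then $T_s\in\mc G_f\setm\mc G_g$. This proves the claim.

\smallskip
Now well-order $I$ in type at most $\mf c$. By Claim \ref{cl:many}, we can choose one after another P-filters $\mc F_i\ni A_i$ that decide $\mc T$ and have distinct traces on it. For $i\ne j$ some $T\in\mc T$ lies in exactly one of $\mc F_i$ and $\mc F_j$, and then $X\setm T$ lies in the other.
\end{proof}

The following standard fact is our reason for wanting P-filters.

\begin{lemma}\label{lm:disjoint}
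If $\mc F_n$ $(n<\omega)$ are pairwise orthogonal P-filters on $X$, then there are pairwise disjoint sets $E_n\in\mc F_n$.
\end{lemma}

\begin{proof}
For $m\ne n$ take $B_{n,m}\in\mc F_n$ with $X\setm B_{n,m}\in\mc F_m$. Choose $B_n\in\mc F_n$ almost contained in all the $B_{n,m}$. Then $X\setm B_n\in\mc F_m$ whenever $m\ne n$, so we may put $E_n=B_n\setm\bigcup_{m<n}B_m$.
\end{proof}

\section{Existence of strongly anti-Urysohn spaces}

We first turn filters into a space. The next lemma adapts the construction of \cite[Section 2]{JShSSz}; in particular, its last paragraph follows the proof of \cite[Lemma 2.4]{JShSSz}.

\begin{lemma}\label{lm:space}
Let $\kappa=\kappa^\omega$ be an infinite cardinal with the following property.
\begin{itemize}
\item[$(*)$] Whenever $|I|=\kappa$ and $A_i\in[\kappa]^\omega$ for $i\in I$, there are filters $\mc F_i\ni A_i$ on $\kappa$ such that for every countable $J\subs I$ we can choose pairwise disjoint sets $E_i\in\mc F_i$ $(i\in J)$.
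\end{itemize}
Then $\kappa$ carries a locally countable, separable, crowded SAU topology.
\end{lemma}

\begin{proof}
List $[\kappa]^\omega\times[\kappa]^\omega$ as $\{\langle A_{x,0},A_{x,1}\rangle:x\in\kappa\}$, and put $A_{x,2}=\omega$ for all $x\in\kappa$. Apply $(*)$ with $I=\kappa\times3$ to get filters $\mc F_{x,k}\ni A_{x,k}$. Let
\[
\varphi(x)=\mc F_{x,0}\cap\mc F_{x,1}\cap\mc F_{x,2},
\]
and declare $U\subs\kappa$ open iff $U\in\varphi(x)$ for all $x\in U$. This defines a topology because each $\varphi(x)$ is a filter.

Every neighbourhood of $x$ belongs to $\mc F_{x,k}$, so it has infinite intersection with $A_{x,k}$, for each $k<3$. Taking $k=2$, we see that $\omega$ is dense and no point is isolated. Taking $k=0,1$, we see that any two infinite sets have a common accumulation point, so any two infinite closed sets meet.

The set $S_z=A_{z,0}\cup A_{z,1}\cup A_{z,2}$ is a countable member of $\varphi(z)$. Closing off in $\omega$ steps, we can put any point into a countable set $W$ such that $S_z\subs W$ for all $z\in W$. Such a set is open, so the topology is locally countable.

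It remains to separate two distinct points $x$ and $y$. Fix a countable open set $W$ containing both, and pairwise disjoint sets $E_{z,k}\in\mc F_{z,k}$ for $\langle z,k\rangle\in W\times3$. The sets
\[
E_z=(E_{z,0}\cup E_{z,1}\cup E_{z,2})\cap(W\setm\{x,y\})\qquad(z\in W)
\]
are pairwise disjoint, and $E_z\in\varphi(z)$. Put $U_0=\{x\}$, $V_0=\{y\}$ and
\[
U_{n+1}=\{x\}\cup\bigcup_{z\in U_n}E_z,\qquad
V_{n+1}=\{y\}\cup\bigcup_{z\in V_n}E_z.
\]
By induction, these are increasing sequences of subsets of $W$ with $U_n\cap V_n=\emptyset$. So $\bigcup_nU_n\ni x$ and $\bigcup_nV_n\ni y$ are disjoint. Both are open, since each includes $E_z$ for every one of its points $z$.
\end{proof}

The main theorem is now immediate.

\begin{theorem}\label{tm:main}
In ZFC there is a locally countable, separable, crowded SAU space of cardinality $\mf c$.
\end{theorem}

\begin{proof}
We have $\mf c^\omega=\mf c$, and $(*)$ holds for $\kappa=\mf c$ by Lemmas \ref{lm:filters} and \ref{lm:disjoint}. So Lemma \ref{lm:space} applies.
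\end{proof}

We add a second application of Lemma \ref{lm:space}, which plays no part in the proof above. If weak P-points are used, as in \cite[Theorem 2.7]{JShSSz}, the lemma gives a crowded version of that theorem. A locally countable crowded SAU space of size $\mf c^+$ was obtained in \cite[Theorem 3.1]{JShSSz} by forcing.

Recall that a free ultrafilter $p$ on $\omega$ is a \emph{weak P-point} if, given countably many free ultrafilters on $\omega$ other than $p$, some member of $p$ belongs to none of them. Kunen \cite{Ku} proved that there are $2^{\mf c}$ weak P-points.

\begin{theorem}\label{tm:large}
For every infinite $\kappa=\kappa^\omega\le2^{\mf c}$ there is a locally countable, separable, crowded SAU space of cardinality $\kappa$.
\end{theorem}

\begin{proof}
We check $(*)$. Since $|I|\le2^{\mf c}$, Kunen's theorem lets us choose distinct ultrafilters $\mc F_i\ni A_i$ on $\kappa$ such that the restriction of $\mc F_i$ to $A_i$ is a weak P-point. Let $J\subs I$ be countable. For $i\in J$, apply the weak P-point property to the restrictions of those $\mc F_j$, $j\in J\setm\{i\}$, that contain $A_i$. This gives $B_i\subs A_i$ with $B_i\in\mc F_i$ and $\kappa\setm B_i\in\mc F_j$ for all $j\in J\setm\{i\}$. Now make the $B_i$ disjoint as in Lemma \ref{lm:disjoint}.
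\end{proof}

\section{Problems}

We close with two questions that our method does not settle. A positive answer to the first would remove weak P-points from Theorem \ref{tm:large} as well. The second comes from \cite{JShSSz}.

\begin{problem}
Is Lemma \ref{lm:filters} provable in ZFC for $|I|\le2^{\mf c}$?
\end{problem}

\begin{problem}
Can a SAU space have more than $2^{\mf c}$ points?
\end{problem}

\end{document}
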